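\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\PSU}{{\mathrm{PSU}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\PSp}{{\mathrm{PSp}}}
\newcommand{\Alt}{{\mathrm{Alt}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title[Complex group algebras of direct products]
{Direct products of simple groups of Lie type\\ and their complex group algebras}
\author{Claude}
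\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a direct product of any number of finite simple groups of Lie
type. We prove that $H$ is determined, among all finite groups, by its
complex group algebra in two situations: when the factors have the same
characteristic $p\geq5$, with no restriction on their types, ranks or
fields; and when the factors have bounded rank and large order, with no
restriction on their characteristics. A main step is the theorem that
the representation zeta function of a simple group of Lie type over a
field with at least five elements is an irreducible Dirichlet
polynomial, with at most finitely many exceptions among the Suzuki and
Ree groups.
\end{abstract}

\maketitle

\section{Introduction}

Brauer's Problem~2 \cite{Brauer} asks when non-isomorphic finite groups
have isomorphic group algebras. Over $\CC$, this asks how much of a
group can be read from its irreducible character degrees, counted with
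multiplicities. Isaacs \cite{Isaacs} showed that these numbers detect
normal $p$-complements. In general they are far from determining the
group.

For simple groups they do determine it. Tong-Viet \cite{TV1,TV2,TV3}
proved that every nonabelian finite simple group is determined by its
complex group algebra. Nguyen \cite{Nguyen} extended this to quasisimple
classical groups, apart from the covers of $\PSL_3(4)$ and $\PSU_4(3)$,
and the remaining quasisimple groups were treated in \cite{NT,BNOT}.
Bian and Yang \cite{BY} have recently shown that the statement fails for
almost simple groups. See \cite{Vasilev} for a survey.

All these results concern groups with one nonabelian composition factor.
Their proofs use the sparseness of the degree set of a simple group. For
example, no proper multiple of the Steinberg degree is a degree, and the
smallest degrees nearly identify the group. Both properties are lost in
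a direct product of many factors. To our knowledge only special products
have been treated, such as $\Alt_5\times\Alt_5$ \cite{KK},
$\PSL_2(p)\times\PSL_2(p)$ \cite{KMKK} and products of non-isomorphic
Suzuki groups \cite{BK}. For compact groups, on the other hand, Larsen
\cite{Larsen} proved that the representation degrees of a compact
semisimple Lie group determine its Lie algebra, whatever the number of
simple factors.

We prove two finite counterparts of Larsen's theorem. In both, $G$ is an
arbitrary finite group, the number of factors of $H$ is arbitrary, and
factors may be repeated.

\begin{theorem}\label{thmA}
Let $p\geq5$ be a prime and let $H$ be a direct product of finite simple
groups of Lie type in characteristic $p$. If $G$ is a finite group with
$\CC G\cong\CC H$, then $G\cong H$.
\end{theorem}

\begin{theorem}\label{thmB}
For every $R\geq1$ there is a constant $C(R)$ with the following
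property. Let $H$ be a direct product of finite simple groups of Lie
type, in arbitrary characteristics, each of rank at most $R$ and of
order at least $C(R)$. If $G$ is a finite group with $\CC G\cong\CC H$,
then $G\cong H$.
\end{theorem}

Theorem~\ref{thmA} covers all direct powers of every simple group of Lie
type in characteristic at least $5$. Theorem~\ref{thmB} covers, for
instance, $\SL_n(\ZZ/a\ZZ)$ modulo its center, for every squarefree $a$
whose prime factors are large in terms of $n$.

Take an indeterminate $y_r$ for each prime $r$, and write
$[a]=\prod_r y_r^{v_r(a)}$ for a positive integer $a$. The \emph{degree
polynomial} of a finite group $X$ is
$$\zeta_X=\sum_{\chi\in\Irr(X)}[\chi(1)]\in\ZZ[y_2,y_3,y_5,\dots].$$
It carries the same information as $\CC X$, and
$\zeta_{X\times Y}=\zeta_X\zeta_Y$. The substitution $y_r=r^{-s}$ turns
it into the representation zeta function of $X$. Both theorems rest on
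the following result.

\begin{theorem}\label{thmC}
Let $S$ be a finite simple group of Lie type over a field with at least
$5$ elements. If $S$ is a Suzuki or Ree group, assume that $|S|$ is
sufficiently large. Then $\zeta_S$ is irreducible.
\end{theorem}

Theorem~\ref{thmC} is proved in section~\ref{sec-irr}, using pairs of
maximal tori of the kind introduced by Malle, Saxl and Weigel
\cite{MSW}. (The irreducibility of a different Dirichlet polynomial, the
one counting generating tuples, was studied by Patassini
\cite{Patassini}.) Together with Tong-Viet's theorem, it allows us to
cancel any simple normal subgroup of $G$ against a factor of $H$.

It then remains to exclude groups $G$ that permute their components. A
Sylow $r$-subgroup that moves many components fixes few characters of
the socle, so such a group has few characters of degree prime to $r$. In
sections~\ref{sec-same} and~\ref{sec-rank} we turn this into two
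inequalities which the factors of $H$ violate. The inequalities are
compatible with direct products, so the number of factors plays no role.
The proofs are completed in section~\ref{sec-main}. They depend on the
classification of finite simple groups.

We do not settle all direct products of nonabelian simple groups. In
particular, unbounded rank in mixed characteristic or in characteristic
$2$ or $3$ is left open, and so are alternating and sporadic factors.
For central products the analogous statements are false
(Remark~\ref{codes}). The following notation is used throughout.

\medskip

\begin{tabular}{ll}
Notation & Meaning\\\hline
$a_r$, $a_{r'}$ & the $r$-part and the $r'$-part of the integer $a$\\
$k(X)$ & the number of irreducible characters of $X$\\
$k_{r'}(X)$ & the number of those of degree prime to $r$\\
$b(X)$ & the largest irreducible character degree of $X$\\
$u_r(X)$ & $|X|^{-1}\sum\chi(1)^2$, over $\chi\in\Irr(X)$ with $r\nmid\chi(1)$\\
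$\kappa_p(X)$ & $k_{p'}(X)\,|X|_p/|X|_{p'}$\\
$\Phi_e$ & the $e$th cyclotomic polynomial evaluated at $q$\\\hline
\end{tabular}

\medskip

The numbers $k$, $k_{r'}$, $u_r$ and $\kappa_p$ depend only on $\CC X$
and are multiplicative on direct products. The \emph{Plancherel measure}
on $\Irr(X)$ gives $\chi$ the probability $\chi(1)^2/|X|$.

\section{Character degrees of simple groups of Lie type}\label{sec-degrees}

We first recall three general lemmas. The first is standard Clifford
theory.

\begin{lemma}\label{clifford}
Let $Y\unlhd X$, let $\theta\in\Irr(Y)$, and let $O$ be the $X$-orbit of
$\theta$. At most $|X:Y|$ irreducible characters $\chi$ of $X$ lie over
$\theta$. For each of them, $\chi(1)/\theta(1)$ is a multiple of $|O|$
and a divisor of $|X:Y|$. Their total Plancherel measure equals the
Plancherel measure of $O$.
\end{lemma}

The second combines \cite[Theorems 2--4 and Lemma 5]{BCLP} with
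Gallagher's theorem.

\begin{lemma}\label{extend}
Every nonabelian simple group $T$ has a nonlinear irreducible character
$\varphi$ that extends to $\Aut(T)$. If $\varphi$ is such a character,
$M\cong T^m$ is a minimal normal subgroup of $G$, and
$\psi\in\Irr(G/M)$, then $G$ has an irreducible character of degree
$\varphi(1)^m\psi(1)$.
\end{lemma}

\begin{lemma}[Herzog and Praeger {\cite[Theorem 1]{HP}}]\label{praeger}
A nontrivial Sylow $r$-subgroup of a transitive group of degree $m$
fixes fewer than $m/2$ points. In particular, it has at most
$m(r+1)/(2r)$ orbits.
\end{lemma}

Let $S$ be a simple group of Lie type in characteristic $p$. Then $S$ is
the derived subgroup of $\widetilde S=\mathbf G^F$, where $\mathbf G$ is
a simple algebraic group of adjoint type and $F$ is a Steinberg
endomorphism. Let $n$ be the rank of $\mathbf G$, which we call the rank
of $S$. Let $N$ be the number of positive roots and $W$ the Weyl group.
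Let $K$ be the finite group of simply connected type dual to
$\widetilde S$. As usual, $q$ is the absolute value of the eigenvalues
of $F$ on the character lattice, so that a Suzuki or Ree group is
defined over the field with $q^2$ elements. The number
$d=|\widetilde S:S|=|Z(K)|$ is at most $n+1$, and its prime divisors
divide $q^2-1$.

\emph{For the rest of this section and in section~\ref{sec-irr} we
assume $q\geq5$.} We have
$$|K|=|\widetilde S|=c\,q^{2N+n},\qquad |K|_p=q^N,\qquad
c=\prod_{i=1}^n(1-\epsilon_iq^{-d_i}),$$
where the $d_i$ are the degrees of $W$ and the $\epsilon_i$ are roots of
unity. Here $d_1=2$ and $\epsilon_1=1$. The other $d_i$ are at least $3$
and are distinct, except that one value $\geq4$ may occur twice. Hence
$\sum_{i>1}q^{-d_i}\leq0.29\,q^{-2}$, and
\begin{equation}\label{c}
0.948<c<1.
\end{equation}
We use the following known facts. General references are
\cite{Carter,MT}.

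\begin{enumerate}
\item[(L1)] $K$ has $q^n$ semisimple classes. The irreducible characters
of $\widetilde S$ correspond to the pairs $(s,\psi)$, where $s$
represents a semisimple class of $K$ and $\psi$ is a unipotent character
of $C_K(s)$. The degree of $(s,\psi)$ is $|K:C_K(s)|_{p'}\psi(1)$. Among
the $\psi$ are the trivial character and the Steinberg character, of
degree $|C_K(s)|_p$. Every nontrivial $\psi$ has degree divisible by $p$
\cite[Theorem 6.8]{Malle}.

\item[(L2)] The Steinberg character is the only irreducible character of
$S$ of $p$-defect zero \cite{Humphreys}, and the only nontrivial one of
$p$-power degree \cite{MZ}.

\item[(L3)] For every prime $r$, the group $S$ has an irreducible
character of $r$-defect zero \cite{Michler,Willems}.

\item[(L4)] A maximal torus of $K$ has order between $(q-1)^n$ and
$(q+1)^n$ and contains $O_n(q^{n-1})$ non-regular elements. The
proportion $\rho$ of regular semisimple elements in $K$ tends to $1$ if
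$q\to\infty$ with $n$ bounded. If $S$ is not a Suzuki or Ree group, then
$\rho\geq1-3/(q-1)-2/(q-1)^2$ by \cite[Theorem 1.1]{GL}.
\end{enumerate}

\begin{lemma}\label{mass}
If $S$ is as in Theorem~\ref{thmC}, then $u_p(S)>1/17$ and
$u_p(S)>1/(p^2+1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{clifford}, $u_p(S)=u_p(\widetilde S)$. Choose a semisimple
class $s^K$ uniformly at random and put
$$\xi=q^n|C_K(s)|_p/|C_K(s)|_{p'}.$$
Let $I$ be the indicator of the event that $s$ is regular. The Steinberg
character of $K$ has norm $1$, takes the value $\pm|C_K(s)|_p$ at $s$,
and vanishes on non-semisimple elements. Hence $\EE\xi=1$. Also
$\EE(\xi I)=\rho$.

The character of $\widetilde S$ given by $s$ and the Steinberg character
of $C_K(s)$ has degree $|K|_{p'}\xi/q^n$, and so has Plancherel measure
$c\,\xi^2/q^n$. Its degree is prime to $p$ when $s$ is regular.
Therefore
$$\EE\xi^2\leq1/c\qquad\text{and}\qquad u_p(S)\geq cz^2,
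\quad\text{where } z=\sqrt{\EE(\xi^2I)}.$$
By \eqref{c}, the variance of $\xi$ is less than $1/16$. The
Cauchy--Schwarz inequality now gives
$$z^2-\rho=\EE\big(\xi I\cdot(\xi-1)\big)\geq-z/4.$$
By (L4) we have $\rho\geq1/8$. So $z\geq1/4$ and
$u_p(S)\geq c/16>1/17$. This proves both claims if $p\geq5$. If
$p\leq3$, then $q\geq8$ and $\rho\geq1/2$. In that case $z>1/2$ and
$u_p(S)>c/4>1/5$.
\end{proof}

\begin{lemma}\label{count}
If $p\geq5$, then $q^n/d\leq k_{p'}(S)\leq q^n$ and $\kappa_p(S)>1$.
\end{lemma}

\begin{proof}
By (L1), $k_{p'}(\widetilde S)=q^n$, so $k_{p'}(S)\geq q^n/d$ by
Lemma~\ref{clifford}. Since $|S|_{p'}/|S|_p=cq^n/d$, we get
$\kappa_p(S)\geq1/c>1$.

The upper bound is clear if $d=1$. If $d>1$, then $p$ is a good prime,
and a regular unipotent element $g\in S$ has $|C_S(g)|\leq q^n$. The
characters $\chi$ of degree prime to $p$ do not vanish at $g$ and form a
Galois-stable set. So the product of the numbers $|\chi(g)|^2$ is a
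positive integer, and their average is at least $1$. Their sum is at
most $|C_S(g)|$.
\end{proof}

\section{Irreducibility of the degree polynomial}\label{sec-irr}

Put $x=y_p$ and $|S|_p=p^\nu$. Call a polynomial \emph{normalized} if it
is monic in $x$ and becomes $1+x^\nu$ when all other variables are set
to $0$. By (L2), $\zeta_S$ is normalized, and it remains so when some
variables other than $x$ are set to $0$. A divisor of a normalized
polynomial is either $\pm1$ or, up to sign, monic of positive degree
in~$x$.

\begin{lemma}\label{binomial}
Let $f$ be normalized and let $r\neq p$. Suppose that $f=A+By_r^j$ with
$j\geq1$, where $A$ and $B\neq0$ do not involve $y_r$. Then $\gcd(A,B)$
is a proper divisor of $A$, and $f/\gcd(A,B)$ is irreducible.
\end{lemma}

\begin{proof}
The polynomial $A$ is normalized and $\deg_xB<\nu$, which gives the
first claim. Since $1+x^\nu$ is squarefree, so is $A$. Now regard
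$f/\gcd(A,B)$ as a primitive polynomial in $y_r$, and apply Eisenstein's
criterion at an irreducible factor of $A/\gcd(A,B)$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $\ell\neq p$, and suppose that $S$ has a cyclic Sylow
$\ell$-subgroup of order $\ell^j>1$. Then $\zeta_S=A+By_\ell^j$, where
$A$ and $B\neq0$ do not involve $y_\ell$. Exactly one irreducible factor
of $\zeta_S$, counted with multiplicity, involves $y_\ell$. If $A$ is
irreducible, then so is $\zeta_S$.
\end{lemma}

\begin{proof}
By Blau's theorem \cite{Blau}, distinct Sylow $\ell$-subgroups of $S$
intersect trivially. A defect group is an intersection of two Sylow
subgroups, so every $\ell$-block has defect $0$ or $j$. Characters in
blocks with cyclic defect groups have height zero. Hence every degree
has $\ell$-part $1$ or $\ell^j$, and the latter occurs by (L3). The rest
follows from Lemma~\ref{binomial}.
\end{proof}

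For the groups in Table~\ref{small}, one such prime $\ell$ is enough.
The third column lists the degrees prime to $\ell$ other than $1$ and
$|S|_p$; see \cite{Lubeck}. In the last two rows $Q=q^2$.

\begin{table}[h]
\caption{Degrees prime to $\ell$ in some groups of small rank.}\label{small}
\small
\begin{tabular}{llll}
$S$ & $\ell$ odd, dividing & Degrees & Prime $r$\\\hline
$\PSL_2(q)$, $q$ even & $q-1$ & $q+1$ & $r\mid q+1$\\
$\PSL_2(q)$, $q\equiv\epsilon\ (4)$ & $q+\epsilon$ & $q-\epsilon$ & $2$\\
$\PSL_3^\epsilon(q)$ & $(q^2+\epsilon q+1)/d$ &
 $q(q+\epsilon)$, $(q-\epsilon)^2(q+\epsilon)$ & $2\neq r\mid q^2-1$\\
$\PSp_4(q)$ & $q^2+1$ & $\frac12q(q\pm1)^2$, $(q^2-1)^2$ & $2\neq r\mid q^2-1$\\
${}^3D_4(q)$ & $q^4-q^2+1$ & $\frac12q^3(q^3\pm1)^2$, $(q^6-1)^2$ & $2\neq r\mid q^2-1$\\
${}^2B_2(Q)$ & $Q-1$ & $Q^2+1$ & $5$\\
${}^2G_2(Q)$ & $Q-1$ &
 $\frac{Q^3+1}{Q+1}$, $Q\frac{Q^3+1}{Q+1}$, $Q^3+1$ & $2$\\\hline
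\end{tabular}
\end{table}

\begin{lemma}\label{smallrank}
Theorem~\ref{thmC} holds for the groups in Table~\ref{small}.
\end{lemma}

\begin{proof}
Primes $\ell$ and $r$ as in the table exist since $q\geq5$, and the
Sylow $\ell$-subgroups are cyclic. By Lemma~\ref{cyclic}, it suffices to
show that $f=\zeta_S|_{y_\ell=0}$ is irreducible. In each row, the listed
degrees divisible by $r$ have equal $r$-parts and distinct $p'$-parts.
In particular $f=A+By_r^j$ as in Lemma~\ref{binomial}, and we must show
that $h=\gcd(A,B)$ is $\pm1$.

Write each monomial as $x^i[e]$ with $p\nmid e$. The \emph{lowest form}
of a polynomial is the sum of its terms with least $e$. Taking lowest
forms is multiplicative. The lowest form of $h$ is obtained by setting
all variables except $x$ to $0$. It has degree $\deg_xh$ and divides
$1+x^\nu$. It also divides the lowest form of $B$, which is a single
term. Hence $\deg_xh=0$.
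\end{proof}

For the other groups we use two primes.

\begin{lemma}\label{tori}
Suppose that $S$ is not in Table~\ref{small}. Then there are distinct
primes $\ell_1,\ell_2$, not dividing $pd$, and elements $t_i\in K$ of
order $\ell_i$ such that
\begin{enumerate}
\item[(i)] the Sylow $\ell_i$-subgroups of $S$ and of $K$ are cyclic;
\item[(ii)] $|C_K(t_i)|_{p'}\leq(q+1)^{n+1}$;
\item[(iii)] the only irreducible character of $S$ of degree prime to
$p\ell_1\ell_2$ is $1_S$.
\end{enumerate}
\end{lemma}

\begin{table}[h]
\caption{The elements $t_1$ and $t_2$.}\label{large}
\small
\begin{tabular}{llll}
Type of $K$ & $e_1,e_2$ & $|C_K(t_1)|$ & $|C_K(t_2)|$\\\hline
$A_n^\epsilon$, $n\geq3$ & $n+1,n$ &
 $(q^{n+1}-\epsilon^{n+1})/(q-\epsilon)$ & $q^n-\epsilon^n$\\
$B_n,C_n$, $n\geq3$ odd & $2n,n$ & $q^n+1$ & $q^n-1$\\
$B_n,C_n$, $n\geq4$ even & $2n,2n-2$ & $q^n+1$ & $(q^{n-1}+1)q(q^2-1)$\\
$D_n$, $n\geq5$ odd & $2n-2,n$ & $(q^{n-1}+1)(q+1)$ & $q^n-1$\\
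$D_n$, $n\geq4$ even & $2n-2,n-1$ & $(q^{n-1}+1)(q+1)$ & $(q^{n-1}-1)(q-1)$\\
${}^2D_n$, $n\geq4$ & $2n,2n-2$ & $q^n+1$ & $(q^{n-1}+1)(q-1)$\\
$G_2$ & $6,3$ & $\Phi_6$ & $\Phi_3$\\
$F_4$ & $12,8$ & $\Phi_{12}$ & $\Phi_8$\\
$E_6$ & $9,8$ & $\Phi_9$ & $\Phi_1\Phi_2\Phi_8$\\
${}^2E_6$ & $18,8$ & $\Phi_{18}$ & $\Phi_1\Phi_2\Phi_8$\\
$E_7$ & $18,7$ & $\Phi_2\Phi_{18}$ & $\Phi_1\Phi_7$\\
$E_8$ & $30,24$ & $\Phi_{30}$ & $\Phi_{24}$\\
${}^2F_4$ & & $\Phi_{24}^+$ & $\Phi_{24}^-$\\\hline
\end{tabular}
\end{table}

\begin{proof}
With $e_i$ as in Table~\ref{large}, choose $\ell_i$ so that $q$ has
order $e_i$ modulo $\ell_i$. For unitary groups, require this of $-q$
instead. In all cases the order required of $q$ is at least $3$, so the
primes exist by Zsigmondy's theorem and do not divide $pd$. For
${}^2F_4$, take prime divisors of the coprime integers
$\Phi_{24}^\pm=q^4\pm\sqrt2q^3+q^2\pm\sqrt2q+1$.

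The cyclotomic factor divisible by $\ell_i$ occurs once in the order
formula, which gives (i). The centralizer orders in the table are
standard; for classical groups they are read from the eigenvalues of
$t_i$ on the natural module (compare \cite{MSW} and
\cite[Chapter 25]{MT}). They give (ii). All these centralizers are
maximal tori, except for $C_K(t_2)$ in the third row.

We claim that a semisimple element $s\in K$ with
$\ell_1\ell_2\mid|C_K(s)|$ is central. By (i), the group
$\langle s,Z(K)\rangle$ lies in a conjugate of $C_K(t_1)$ and in a
conjugate of $C_K(t_2)$. Outside the third row, the greatest common
divisor of the two orders in the table is $|Z(K)|$, and the claim
follows.

In the third row, $Z(K)$ is the Sylow $2$-subgroup of the abelian group
$C_K(t_1)$. So we may assume that $s\neq1$ has odd order dividing
$q^n+1$. Let $V$ be the natural module, taken to be symplectic if $q$ is
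even. A conjugate of $t_1$ commuting with $s$ is irreducible on a
subspace of dimension $2n$. Thus $s$ acts on this subspace as a
nontrivial element of $\FF_{q^{2n}}^\times$, and $\dim C_V(s)\leq1$. On
the other hand, let $t$ be a conjugate of $t_2$ commuting with $s$. Then
$s$ acts on the nondegenerate $(2n-2)$-dimensional space $[V,t]$ through
a cyclic group of order $q^{n-1}+1$. This order is prime to that of $s$,
so $s$ fixes $[V,t]$ pointwise. This contradiction proves the claim.

Finally, a character of $S$ of degree prime to $p\ell_1\ell_2$ lies
under a character of $\widetilde S$ with the same property. By (L1) and
the claim, the latter is linear. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{smallrank}, we may take $\ell_1,\ell_2$ as in
Lemma~\ref{tori}. Let $g_i$ be the irreducible factor of $\zeta=\zeta_S$
that involves $y_{\ell_i}$, chosen to be monic in $x$.

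Suppose that $g_1\neq g_2$. Then $g_1$ does not involve $y_{\ell_2}$,
and $\zeta/g_1$ does not involve $y_{\ell_1}$. Hence
$$\zeta\cdot\zeta|_{y_{\ell_1}=y_{\ell_2}=0}
=\zeta|_{y_{\ell_1}=0}\cdot\zeta|_{y_{\ell_2}=0}.$$
Substitute $x=0$ and $y_r=r^2$ for $r\neq p$. By Lemma~\ref{tori}(iii),
the left side becomes $u_p(S)|S|\leq|K|/d$. The right side becomes
$U_1U_2$, where $U_i$ is the sum of $\chi(1)^2$ over the
$\chi\in\Irr(S)$ of degree prime to $p\ell_i$. The character $(t_i,1)$
of $\widetilde S$ has degree prime to $p\ell_i$. So
Lemmas~\ref{clifford} and~\ref{tori}(ii) give
$$U_i\geq\frac{|K|_{p'}^2}{d\,(q+1)^{2n+2}}.$$
It follows that $c^3q^{2N+3n}\leq d\,(q+1)^{4n+4}$. All types in
Table~\ref{large} have $2N\geq2n+5$, and $q^5/(q+1)^4>2.4$. Thus
$0.85\cdot2.4^{n+1}<n+1$, which is false.

So $g_1=g_2$, and $h=\zeta/g_1$ involves neither $y_{\ell_1}$ nor
$y_{\ell_2}$. By Lemma~\ref{tori}(iii), $h|_{x=0}$ divides $1$. Suppose
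that $h\neq1$, and substitute $y_r=r^2$ for all $r\neq p$. Then $h$
becomes a monic polynomial in $x$ of positive degree with constant term
$\pm1$. It has a complex root $x_0$ with $|x_0|\leq1$. Therefore
$$0=\Big|\sum_{\chi\in\Irr(S)}\frac{\chi(1)^2}{|S|}
\Big(\frac{x_0}{p^2}\Big)^{v_p(\chi(1))}\Big|
\geq u_p(S)-\frac{1-u_p(S)}{p^2}.$$
This contradicts Lemma~\ref{mass}.
\end{proof}

\section{Factors in the same characteristic}\label{sec-same}

We say that $G$ is of \emph{wreath type} if $G$ is a nontrivial perfect
group and each minimal normal subgroup $M$ of $G$ has the form $T^m$,
with $T$ nonabelian simple and $m\geq2$. In sums and products indexed by
$M$, it is understood that $T$, $m$ and related symbols depend on $M$.

For such a group, let $E=\prod_MM$ be the socle, and let $G_0$ be the
intersection of the normalizers of the simple factors of $E$. Let
$\Gamma_M$ be the transitive group of degree $m$ induced by $G$ on the
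simple factors of $M$. Since $C_G(E)=1$, there are embeddings
\begin{equation}\label{embed}
G_0/E\hookrightarrow\prod_M\Out(T)^m,\qquad
G/G_0\hookrightarrow\prod_M\Gamma_M.
\end{equation}

In this section we compare $\kappa_p(G)$ with $1$. The contribution of
each $M$ is controlled by the next lemma.

\begin{lemma}\label{estimate}
Let $p\geq5$, and let $T$ be a nonabelian simple group having an
irreducible character of degree $|T|_p>1$. Let $T\leq A\leq\Aut(T)$, and
put $o=|A:T|_p$ and $\lambda=|T|_{p'}/|T|_p$. Let $a$ be the larger of
$3$ and the number of irreducible characters of $T$ of degree prime to
$p$ fixed by a Sylow $p$-subgroup of $A$. If $T\not\cong\Alt_5$, then
$$a^{(p+1)/(2p)}\,p^{1/p}\,o^2<\lambda.$$
\end{lemma}

\begin{proof}
For $T=\PSL_2(7)$ we have $p=7$, $o=1$ and $a=5$, and
$(5^4\cdot7)^{1/7}<3.32<24/7=\lambda$. In all other cases we prove the
stronger inequality
\begin{equation}\label{goal}
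1.38\,a^{3/5}o^2<\lambda.
\end{equation}

(i) Let $T$ be of Lie type in characteristic $p$, with $n\geq2$ and
$q=p^f$. Then $o$ divides $f$. We have $a\leq q^n$ by Lemma~\ref{count},
and $\lambda>0.94\,q^n/d$ by \eqref{c}. So it suffices to have
$$q^{2n/5}\geq1.47\,d\,o^2.$$
If $o>1$, this holds because $o\geq5$, $q\geq5^o$ and $d\leq n+1$. If
$o=1$, it holds for $n\geq3$, and for $n=2$ provided that $d\leq2$ or
$q\geq7$. The only group left is $\PSU_3(5)$. There $o=1$,
$a\leq k(T)=14$ and $\lambda=1008/125$, so \eqref{goal} holds.

\medskip

(ii) Let $T=\PSL_2(q)$ with $q=p^f\geq11$. Then $o$ divides $f$,
$a\leq(q+3)/2$ and $\lambda=(q^2-1)/(2q)$. The function
$\lambda/((q+3)/2)^{3/5}$ increases with $q$ and exceeds $1.69$ at
$q=11$. This settles the case $o=1$. If $f\geq7$, the function exceeds
$0.75\cdot5^{2f/5}>1.38f^2$, which suffices.

It remains to consider $q=5^5$ and $o=5$. The characters of degree
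$q\pm1$ are indexed by pairs $\{\alpha,\alpha^{-1}\}$ of characters of
one of two cyclic tori. Such a pair is fixed by the field automorphisms
only if $\alpha^5=\alpha^{\pm1}$, which leaves at most $8$ values of
$\alpha$ for each torus. There are four other irreducible characters.
Thus $a\leq20$, while $\lambda>1500$.

\medskip

(iii) Suppose that $T$ is not of Lie type in characteristic $p$, and put
$P=|T|_p$. By the classification of prime power degrees
\cite[Theorem 1.1]{MZ}, \cite{BBOO}, one of the following holds:
\begin{itemize}
\item $T=\PSL_2(q)$ and $P\in\{q\pm1,(q\pm1)/2\}$;
\item $T=\PSL_j^\epsilon(q)$, $j$ is an odd prime and
$P=(q^j-\epsilon)/(q-\epsilon)$;
\item $T=\PSp_{2j}(q)$, $j\geq2$, $q$ is odd and $P=(q^j\pm1)/2$;
\item $T=\Alt_{P+1}$;
\item $(T,P)$ is $(\Sp_6(2),7)$, $(M_{11},11)$, $(M_{12},11)$,
$(M_{24},23)$, $(Co_2,23)$ or $(Co_3,23)$.
\end{itemize}
We claim that $p\nmid|\Out(T)|$. This is clear in the last two cases. In
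the first three, write $q=r^f$ with $r$ prime, and put $j=1$ in the
first case. Then $|\Out(T)|$ divides $2jf$. For a suitable
$e\in\{j,2j\}$, every odd primitive prime divisor of $r^{ef}-1$ divides
$P$. If there is such a prime, it is $p$, and $p>ef$. If there is none,
then $ef\leq2$ or $r^{ef}=64$, and $jf$ has no prime factor above $3$.
The claim follows, so $o=1$.

The order formulas show that $|T|\geq0.8P^3$ in every case, the extreme
one being $\PSL_2(16)$ with $P=17$. Hence
$\lambda=|T|/P^2>0.86\,|T|^{1/3}$. By \cite{FG} we have
$a\leq k(T)\leq|T|^{0.41}$. Since $|T|\geq360$,
$$\lambda/a^{3/5}>0.86\cdot360^{1/3-0.246}>1.38.\qedhere$$
\end{proof}

\begin{proposition}\label{propA}
Let $H$ be as in Theorem~\ref{thmA}. Then no group $G$ of wreath type
satisfies $\CC G\cong\CC H$.
\end{proposition}

\begin{proof}
Suppose that $G$ is such a group. By Lemma~\ref{count},
$\kappa_p(G)>1$. By (L2), $G$ has exactly one irreducible character
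$\chi$ of $p$-defect zero, and $\chi(1)=|G|_p$.

\medskip

(i) Let $M=T^m$ be a minimal normal subgroup. As $T$ is subnormal,
Lemma~\ref{clifford} shows that the irreducible constituents of $\chi_T$
have degree $|T|_p$. If $p\nmid|T|$, then $M\leq\ker\chi$, and
Lemma~\ref{extend} gives a second character of $p$-defect zero. So $p$
divides $|T|$.

Also $p$ divides $|\Gamma_M|$. Otherwise $\chi$ restricts irreducibly to
the kernel of $G\to\Gamma_M$. By Gallagher's theorem, the products
$\chi\psi$ with $\psi\in\Irr(\Gamma_M)$ are then distinct irreducible
characters of $p$-defect zero, a contradiction.

Let $P$ be a Sylow $p$-subgroup of $G$, and let $t$ be the number of its
orbits on the simple factors of $M$. By Lemma~\ref{praeger},
\begin{equation}\label{orbits}
t\leq m(p+1)/(2p).
\end{equation}

(ii) Let $A$ be the image of $G_0$ in $\Aut(T)$, and define $a$, $o$ and
$\lambda$ as in Lemma~\ref{estimate}. These numbers are the same for all
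simple factors of $M$.

Every irreducible character of $G$ of degree prime to $p$ lies over a
$P$-invariant $\theta\in\Irr(E)$ of degree prime to $p$. Such a $\theta$
is determined by one tensor component from each $P$-orbit of simple
factors. Each component is fixed by $P\cap G_0$, which induces a Sylow
$p$-subgroup of $A$. By Lemma~\ref{clifford},
$$k_{p'}(G)\leq|G:E|\prod_Ma^t.$$
A $p$-subgroup of the symmetric group of degree $l$ has order at most
$p^{(l-1)/(p-1)}$. Applying this to each orbit of $P$, we get
$$|G:E|_p\leq\prod_Mo^mp^{(m-t)/(p-1)}.$$
Consequently
\begin{align*}
1<\kappa_p(G)&\leq|G:E|_p^2\prod_Ma^t\lambda^{-m}
\leq\prod_Ma^t\,p^{2(m-t)/(p-1)}\,o^{2m}\lambda^{-m}\\
&\leq\prod_M\Big(a^{(p+1)/(2p)}\,p^{1/p}\,o^2/\lambda\Big)^m.
\end{align*}
The last step uses \eqref{orbits} and $a\geq3>p^{2/(p-1)}$. By
Lemma~\ref{estimate}, some minimal normal subgroup $M$ is isomorphic to
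$\Alt_5^m$. In particular $p=5$.

\medskip

(iii) Let $h\geq0$ be the number of factors of $H$ isomorphic to
$\Alt_5$. By \cite[Theorem 1.1]{MZ}, no other simple group of Lie type
in characteristic $5$ has a nontrivial irreducible character of
$2$-power degree. So the $2$-power degrees of $H$, and hence of $G$, are
$1,4,\dots,4^h$.

The finite perfect irreducible subgroups of $\GL_3(\CC)$ are $\Alt_5$,
$\PSL_2(7)$ and $3\cdot\Alt_6$ \cite{Blichfeldt}. Thus $H$, and hence
$G$, has exactly $2h$ irreducible characters of degree $3$. The last two
groups have a character of degree $8$, so they are not quotients of $G$.
Therefore $G$ has $h$ distinct normal subgroups with quotient $\Alt_5$,
and their intersection $J$ satisfies $G/J\cong\Alt_5^h$. Since $M$ is
minimal normal and not simple, $M\leq J$. So $G/M$ has an irreducible
character of degree $4^h$. The character of degree $4$ of $\Alt_5$
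extends to $\Aut(\Alt_5)$. By Lemma~\ref{extend}, $G$ has an irreducible
character of degree $4^{m+h}$, a contradiction.
\end{proof}

\section{Factors of bounded rank}\label{sec-rank}

In mixed characteristic no prime is distinguished, and we use all large
primes together. Fix $R$, put $r_0=\max(R+1,7)$, and define
$$\Psi(X)=-\sum_{r>r_0}\log u_r(X),$$
where $r$ runs over primes. The sum is finite, it depends only on
$\CC X$, and it is additive on direct products. We show that
$\Psi/\log k$ is small for large simple groups of rank at most $R$, but
is bounded below for groups of wreath type without small quotients.

\begin{lemma}\label{psismall}
For simple groups $S$ of Lie type of rank at most $R$, we have
$\Psi(S)/\log k(S)\to0$ as $|S|\to\infty$.
\end{lemma}

\begin{proof}
Here $q\to\infty$. By Lemma~\ref{mass}, $u_p(S)>1/17$. Let $r>r_0$ with
$r\neq p$. Then $r$ does not divide $d|W|$, so a Sylow $r$-subgroup of
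$K$ lies in a maximal torus $U$ (see \cite[Chapter 25]{MT}). By (L4),
for large $q$ the regular elements of $U$ meet at least $|U|/(2|W|)$
classes of $K$. Each class gives a character of $\widetilde S$ of degree
$|K|_{p'}/|U|$, which is prime to $r$. Hence
$$u_r(S)=u_r(\widetilde S)\geq\frac{c\,q^n}{2|W||U|}\geq\frac1{4|W|}$$
when $q$ is large in terms of $R$. So $\Psi(S)$ is at most a constant
times the number of prime divisors of $|S|$. This number is
$o(\log|S|)=o(\log q)$, whereas $k(S)\geq q^n/d$.
\end{proof}

For a nonabelian simple group $T$, let $\beta(T)$ be the largest
Plancherel measure of an $\Aut(T)$-orbit on $\Irr(T)$.

\begin{lemma}\label{beta}
There is an absolute constant $\alpha>0$ such that
$$\beta(T)\leq\big(2k(T)|\Out(T)|\big)^{-\alpha}$$
for every nonabelian finite simple group $T$.
\end{lemma}

\begin{proof}
Since $\beta(T)<1$, we may ignore finitely many groups. Note that
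$\beta(T)\leq|\Out(T)|\,b(T)^2/|T|$.

For $T=\Alt_l$, Vershik and Kerov \cite{VK} give
$b(T)^2\leq l!\exp(-c_1\sqrt l)$ with $c_1>0$, and
$k(T)\leq\exp(O(\sqrt l))$.

For $T$ of Lie type, with any $q$, we have
$b(T)=O((1+\log n)^3q^N)$ by \cite{LMT} and $k(T)=O(q^n)$ by \cite{FG}.
Also $|\Out(T)|=O(n\log q)$ and $q^{2N+n}=O(n|T|)$. As $|T|\to\infty$,
it follows that $\beta(T)\leq(q^n)^{-1+o(1)}$ and
$2k(T)|\Out(T)|\leq(q^n)^{1+o(1)}$.
\end{proof}

The next lemma is the main step of this section. No bound is assumed on
the composition factors of $\Gamma$.

\begin{lemma}\label{coloring}
Given $r_0$ and $\beta_0\in(0,1)$, there are $m_0$ and $\delta>0$ with
the following property. Let $\Gamma$ be a transitive group of degree
$m\geq m_0$ such that every nontrivial quotient of $\Gamma$ has order
divisible by a prime greater than $r_0$. Color the $m$ points
independently, according to a distribution in which each color has
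probability at most $\beta$, where $\beta\leq\beta_0$. Let $\pi_r$ be
the probability that some Sylow $r$-subgroup of $\Gamma$ preserves the
coloring. Then
$$\prod_{r>r_0}\pi_r\leq\beta^{\delta m}.$$
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/8)$ such that $\binom li\leq\beta_0^{-l/4}$ whenever
$i\leq\eta l$. Choose $n_0\geq\max(8,2r_0)$ such that
$((1-\eta)l,l]$ contains at least $\sqrt l$ primes for all $l\geq n_0$.
We shall take $D$ large in terms of $n_0$ and $\beta_0$, then $L$ large
in terms of $D$. Put $m_0=D^2$.

Take a maximal chain of $\Gamma$-invariant partitions, with block sizes
$1=b_0<b_1<\dots<b_h=m$. Call the blocks of size $b_j$ the
\emph{$j$-blocks}, and put $n_j=b_j/b_{j-1}\geq2$. Let $\Gamma_j$ be the
kernel of the action on the $j$-blocks. Let $A_j$ be the group induced
by $\Gamma_j$ on the $n_j$ blocks of size $b_{j-1}$ inside one
$j$-block. Then $A_j$ is a normal subgroup of a primitive group of
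degree $n_j$, and
\begin{equation}\label{levels}
|\Gamma_j:\Gamma_{j-1}|\leq|A_j|^{m/b_j}.
\end{equation}

The \emph{type} of a block is the multiset of colors of its points.
Types of disjoint blocks are independent. Conditioning on all points of
a block but one shows that each type has probability at most $\beta$.
For a block of size $b$, each type also has probability $O(b^{-1/2})$,
with a constant depending only on $\beta_0$. Indeed, some set of colors
has total probability between $(1-\beta_0)/2$ and $(1+\beta_0)/2$, and
the number of points with a color in this set is a binomial variable
determined by the type.

\medskip

(i) Suppose that for some $j$ we have $A_j\geq\Alt_{n_j}$,
$n_j\geq n_0$ and $L\sqrt{n_j}\geq b_{j-1}$. Let $r$ be a prime in
$((1-\eta)n_j,n_j]$. Then $r>r_0$ and $r-1\geq3n_j/4$. A Sylow
$r$-subgroup of $\Gamma$ contains one of $\Gamma_j$, so it induces an
$r$-cycle on the $(j-1)$-blocks inside each $j$-block. If it preserves
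the coloring, then each $j$-block contains $r$ of these blocks with the
same type. Hence
$$\pi_r\leq\bigg(\binom{n_j}r\beta^{r-1}\bigg)^{m/b_j}
\leq\beta^{n_jm/(2b_j)}=\beta^{m/(2b_{j-1})}.$$
There are at least $\sqrt{n_j}\geq b_{j-1}/L$ such primes, so the
product of the $\pi_r$ is at most $\beta^{m/(2L)}$.

\medskip

(ii) Suppose that there is no such $j$. Call $j$ \emph{ordinary} if
$n_j<n_0$ or $A_j\not\geq\Alt_{n_j}$. A primitive group of degree $l$
not containing $\Alt_l$ has order less than $50\,l^{\sqrt l}$
\cite{Maroti}. So for ordinary $j$ we have
$\log|A_j|\leq n_j\gamma(n_j)$. Here $\gamma$ is a nonnegative function
depending only on $n_0$, it is bounded by a constant $\gamma_0$, and
$\gamma(l)\to0$ as $l\to\infty$.

If $j$ is not ordinary, then $b_{j-1}>L\sqrt{n_j}$, and so
$\log|A_j|\leq2n_j\log b_{j-1}$. By \eqref{levels}, the sum of
$\log|\Gamma_j:\Gamma_{j-1}|$ over these $j$ is at most
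$$2m\sum_{b_{j-1}>L}\frac{\log b_{j-1}}{b_{j-1}}.$$
The block sizes at least double at each step, so this is at most $m/D^3$
if $L$ is large.

Let $i$ be the largest index with $b_i<D^2$. Then $i<h$. The group
$\overline\Gamma=\Gamma/\Gamma_i$ is nontrivial and transitive on the
$m'=m/b_i>m/D^2$ blocks of size $b_i$. Since
$\sum_{j\geq i+2}m/b_{j-1}\leq2m'/n_{i+1}$, we obtain
\begin{equation}\label{order}
\log|\overline\Gamma|\leq
m'\Big(\gamma(n_{i+1})+\frac{2\gamma_0}{n_{i+1}}+\frac1D\Big).
\end{equation}
Let $\beta'\leq\beta$ be the largest probability of a type of an
$i$-block. If $b_i\geq D$, then $\beta'=O(D^{-1/2})$ and the bracket in
\eqref{order} is at most $2\gamma_0+1$. If $b_i<D$, then $n_{i+1}>D$, so
the bracket tends to $0$ as $D$ grows, while $\beta'\leq\beta_0$. In
both cases $|\overline\Gamma|\leq(\beta')^{-m'/8}$ if $D$ is large.

By hypothesis, some prime $r>r_0$ divides $|\overline\Gamma|$. By
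Lemma~\ref{praeger}, a Sylow $r$-subgroup of $\overline\Gamma$ has at
most $3m'/4$ orbits on the $i$-blocks. The probability that the types
are constant on each of these orbits is at most $(\beta')^{m'/4}$.
Summing over the Sylow $r$-subgroups gives
$$\pi_r\leq|\overline\Gamma|\,(\beta')^{m'/4}\leq(\beta')^{m'/8}
\leq\beta^{m/(8D^2)}.$$
The lemma follows with $\delta=\min\{1/(2L),1/(8D^2)\}$.
\end{proof}

\begin{proposition}\label{propB}
If $C(R)$ is sufficiently large and $H$ is as in Theorem~\ref{thmB},
then no group $G$ of wreath type satisfies $\CC G\cong\CC H$.
\end{proposition}

\begin{proof}
Take $\alpha$ from Lemma~\ref{beta}, and take $m_0$ and $\delta$ from
Lemma~\ref{coloring} with $\beta_0=2^{-\alpha}$. By the classification
and Zsigmondy's theorem, only finitely many nonabelian simple groups
have no prime divisor above $r_0$. Let $m_1\geq m_0$ bound their orders.
By Lemma~\ref{psismall} and Jordan's theorem on finite linear groups, we
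can choose $C(R)$ so that each factor $S$ of $H$ satisfies
$\Psi(S)<\alpha\delta\log k(S)$ and has no nontrivial irreducible
character of degree at most $m_1$.

Suppose that $G$ is of wreath type and $\CC G\cong\CC H$. Then
\begin{equation}\label{upper}
\Psi(G)<\alpha\delta\log k(G),
\end{equation}
and all nontrivial irreducible characters of $G$ have degree greater
than $m_1$. So each $\Gamma_M$ has degree greater than $m_0$, and each
simple quotient of $G$ has a prime divisor above $r_0$. Thus
Lemma~\ref{coloring} applies to each $\Gamma_M$.

Choose $\theta\in\Irr(E)$ according to the Plancherel measure. Its
tensor components are independent. Identify each simple factor of $M$
with $T$, and color it by the $\Aut(T)$-orbit of the corresponding
component. An element of $G$ that fixes $\theta$ preserves these
colorings. If $\theta$ lies under a character of degree prime to $r$,
then it is fixed by a Sylow $r$-subgroup of $G$, and this subgroup maps
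onto a Sylow $r$-subgroup of each $\Gamma_M$. By Lemma~\ref{clifford}
and independence, $u_r(G)\leq\prod_M\pi_r(\Gamma_M)$ for every $r$.
Lemmas~\ref{coloring} and~\ref{beta} now give
$$\Psi(G)\geq\delta\sum_Mm\log\frac1{\beta(T)}
\geq\alpha\delta\sum_Mm\log\big(2k(T)|\Out(T)|\big).$$

On the other hand, $k(X)\leq k(Y)k(X/Y)$ whenever $Y\unlhd X$, and a
permutation group of degree $l$ has at most $2^{l-1}$ classes \cite{LP}.
By \eqref{embed},
$$k(G)\leq k(E)\,|G_0:E|\,k(G/G_0)\leq\prod_M\big(2k(T)|\Out(T)|\big)^m.$$
Hence $\Psi(G)\geq\alpha\delta\log k(G)$, contrary to \eqref{upper}.
\end{proof}

\section{Proof of the main results}\label{sec-main}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Write $H=S_1\times\dots\times S_l$ with the $S_i$ simple. For
Theorem~\ref{thmB}, take $C(R)$ so large that Proposition~\ref{propB}
holds and Theorem~\ref{thmC} applies to every factor. In both theorems,
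each $\zeta_{S_i}$ is then irreducible. We use induction on $l$, the
case $l=0$ being trivial.

Let $l\geq1$. The group $G$ is nontrivial and has only one linear
character, so it is perfect. By (L3), $H$ has a character of $r$-defect
zero for every prime $r$. The same then holds for $G$, and so
$O_r(G)=1$ for every $r$. Thus all minimal normal subgroups of $G$ are
nonabelian. By Proposition~\ref{propA} or~\ref{propB}, $G$ is not of
wreath type. It therefore has a nonabelian simple normal subgroup $T$.
Since $\Out(T)$ is solvable and $G$ is perfect, $G=T\times C_G(T)$.

It follows that $\zeta_T$ divides $\zeta_{S_1}\cdots\zeta_{S_l}$. All
these polynomials have constant term $1$. By unique factorization,
$\zeta_T=\prod_{i\in I}\zeta_{S_i}$ for some nonempty set $I$. A
nonabelian simple group is determined among all finite groups by its
complex group algebra \cite{TV1,TV2,TV3}. So $T\cong\prod_{i\in I}S_i$,
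and we may assume that $I=\{l\}$. Cancelling $\zeta_T$ gives
$$\CC\,C_G(T)\cong\CC[S_1\times\dots\times S_{l-1}].$$
By induction, $C_G(T)\cong S_1\times\dots\times S_{l-1}$. Hence
$G\cong H$.
\end{proof}

\begin{remark}\label{codes}
The theorems do not extend to central products of quasisimple groups. A
similar failure occurs for compact groups \cite{Larsen}. Let
$X=\SL_2(p)$ with $p\geq5$ prime. Write $\zeta_X=A+B$, where $A$ comes
from the characters with $Z(X)$ in their kernel. Identify $Z(X^6)$ with
$\FF_2^6$. For a subspace $V\leq\FF_2^6$, the degree polynomial of
$X^6/V^\perp$ is
$$\sum_{v\in V}A^{6-w(v)}B^{w(v)},$$
where $w$ is the Hamming weight. The well-known codes
$$\langle110000,\ 001100,\ 000011\rangle\quad\text{and}\quad
\langle110000,\ 101000,\ 111111\rangle$$
both have weights $0,2,2,2,4,4,4,6$. So the two quotients have
isomorphic complex group algebras. An isomorphism between them would
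lift to an automorphism of their universal cover $X^6$, which permutes
the coordinates of $\FF_2^6$. But no permutation carries one code to the
other, because the words of weight $2$ have disjoint supports only in
the first.
\end{remark}

\end{document}
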